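\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dd{\,{\rm d}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\im{\operatorname{Im}}
\newcommand\Lh{\Lambda^{\rm hom}}
\newcommand\Hh{H_{\#}}
\newcommand\muh{\mu_{\#}}
\newcommand\Rb{R_{\rm b}}
\newcommand\Ne{N_{\rm e}}
\newcommand\G{\mathcal{G}}
\newcommand\Q{\mathcal{Q}}
\newcommand\K{\mathcal{K}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Res{\mathscr{R}}
\newcommand\WH{\dot{\mathscr{W}}^{1,2}}
\newcommand\Wc{\dot{\mathscr{W}}^{\rm c}}
\newcommand\F{{\rm F}}

\title{Thermodynamic Limit of Crystal Defects with Tight Binding, Uniformly Down to Zero Temperature}
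\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relaxation of a point defect in a gapless tight binding model with a prescribed number of electrons. Nuclei move in a ball of radius $R$, surrounded by a clamped buffer of width $\Rb$. We prove convergence to a grand-canonical limit, with an error estimate that is uniform in the Fermi temperature and includes zero temperature. The estimate holds for all but finitely many band fillings. At zero temperature it gives convergence when $\Rb/R^{d/2}\to\infty$, and we construct a stable crystal for which this condition is necessary. At positive temperature we show that a surface correction to the electron number improves the known rate in three dimensions from $R^{-1}$ to $R^{-3/2}$.
\end{abstract}

\section{Introduction}

An electronic structure simulation of a crystal defect requires three choices: how many nuclei to relax, how much undeformed crystal to put around them, and how many electrons to include. In a metal these choices become delicate at low temperature, because the influence of the cluster surface then decays only algebraically. This paper quantifies the resulting error for a tight binding model.

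For interatomic potentials, the effect of boundary conditions on defect equilibria was analysed in \cite{EOS}, and sharp maximum norm rates for supercells were obtained in \cite{BO}. The locality estimates of \cite{CO} bring finite temperature tight binding into the same framework \cite{CNO}. Our starting point is the theorem of Chen, Lu and Ortner \cite[Theorem 3.2]{CLO}. Fix a Fermi temperature $T>0$ and a strongly stable defect $\bar u$ of the infinite crystal. They prove that nearly neutral clusters with $\Rb\geq c_{\rm b}\log R$ have equilibria $\bar u_R$ and Fermi levels $\bar\mu_R$ with
\begin{equation}\label{eq:CLO}
\|D\bar u_R-D\bar u\|+|\bar\mu_R-\muh|\leq C_TR^{-\min\{1,d/2\}},
\end{equation}
where $\muh$ is the Fermi level of the host crystal. Their proof rests on exponential locality, and its constants degenerate as $T\to0$. They leave the case of low or zero temperature open.

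Ortner and Thomas \cite{OT} treated zero temperature for insulators with periodic boundary conditions, where a spectral gap restores locality. The model of \cite{CLO} has a single, partially filled band, so it is not covered. Without a gap, the results known to us keep the perturbation fixed. Frank, Lewin, Lieb and Seiringer \cite{FLLS} obtained the thermodynamic limit of the energy of a given potential in a free Fermi gas, and the finite-size correction in one dimension is computed in \cite{Geb,OS}. For a relaxation problem one needs estimates that are uniform over perturbations whose support grows with the system.

We prove such estimates in dimensions $d=2,3$. For nearly neutral clusters our main result, Theorem~\ref{th:main}, reads
\begin{equation}\label{eq:intro}
\begin{split}
\|D\bar u_R-D\bar u\|&\leq C\bigg(\bar\alpha_R+\frac{R^{d/2}e^{-\eta T\Rb}}{\Rb}+\frac{\min\{R^{d/2},T^{-2}\}}{R+\Rb}\bigg),\\
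|\bar\mu_R-\muh|&\leq \frac{C}{R+\Rb},
\end{split}
\end{equation}
with $C$ and $\eta>0$ independent of $T\in[0,T_{\max}]$. Here $\bar\alpha_R\to0$ measures how well $\bar u$ is approximated by clamped displacements. For fixed $T>0$ this contains \eqref{eq:CLO}. Near $T=0$ we assume that the Fermi level is not a van Hove energy, but we impose no curvature or non-nesting condition on the Fermi surface. We also track the dependence on the electron number, which leads to the rate $R^{-d/2}$ at fixed $T>0$.

One might hope that \eqref{eq:CLO} itself, with a logarithmic buffer, extends to $T=0$. Theorem~\ref{th:sharp} disproves this. It exhibits a strongly stable crystal in which every local minimiser of the cluster problem has error at least $c\min\{1,R^{d/2}/(R+\Rb)\}$. The condition $\Rb\gg R^{d/2}$ that \eqref{eq:intro} requires at $T=0$ is therefore optimal.

In place of locality we use the spectral shift function. We approximate the Fermi--Dirac function by a polynomial whose degree is too small to detect the surface. The remainder is concentrated in an energy window of width $1/\Rb$, where displacements may create resonances. We remove these by a perturbation of controlled rank, in the spirit of Sobolev's Birman--Schwinger bounds \cite{Sob}. Since the zero temperature energy need not be differentiable, we conclude by comparing energies rather than by the inverse function theorem.

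\subsubsection*{Outline}
Section~\ref{sec:model} describes the model. Section~\ref{sec:results} formulates the limit problem and states the convergence results and their optimality. Section~\ref{sec:concl} lists the questions that remain, and Section~\ref{sec:proofs} contains the proofs.

\subsubsection*{Notation}
The operator, Hilbert--Schmidt and trace norms are written $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_{\rm tr}$. A function on the lattice is identified with the corresponding diagonal matrix. The ball of radius $R$ about the origin is $B_R$. We set $k_{\rm B}=1$, and $T^{-2}=\infty$ if $T=0$. Positive constants $c,C$ do not depend on $R$, $\Rb$ or the electron number, and depend on $T$ only where this is indicated.

\section{The Tight Binding Model}\label{sec:model}

\subsection{Hamiltonian and free energy}
We use the model of \cite{CLO}. Let $d\in\{2,3\}$ and let $\Lh\subset\R^d$ be a Bravais lattice. The reference configuration is a locally finite set $\Lambda$ that agrees with $\Lh$ outside a ball $B_{R_{\rm def}}$. A displacement $u:\Lambda\to\R^d$ is \emph{admissible with parameter} $\mathfrak m\in(0,1]$ if
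\[
r_{\ell k}:=|\ell+u(\ell)-k-u(k)|\geq\mathfrak m|\ell-k|\qquad\forall\,\ell,k\in\Lambda .
\]
For $\Omega\subset\Lambda$ the Hamiltonian on $\ell^2(\Omega)$ is
\begin{equation}\label{eq:H}
H^\Omega(u)_{\ell\ell}=h_{\rm ons}\Big(\sum_{j\in\Omega\setminus\{\ell\}}\varrho(r_{\ell j})\Big),\qquad
H^\Omega(u)_{\ell k}=h_{\rm hop}(r_{\ell k})\quad(\ell\neq k).
\end{equation}
Here $h_{\rm ons}\in C^3(\R)$, and $\varrho,h_{\rm hop}\in C^3((0,\infty))$ vanish on $[R_{\rm c},\infty)$. We write $H(u):=H^\Lambda(u)$.

For $T>0$ let $f_T(x)=(1+e^{x/T})^{-1}$ and $g_T(x)=-2T\ln(1+e^{-x/T})$, so that $g_T'=2f_T$. Let $f_0$ and $g_0$ be the pointwise limits as $T\to0$. With $\mathsf S(x)=x\ln x+(1-x)\ln(1-x)$, the grand potential of a finite set $\Omega$ is
\begin{equation}\label{eq:G}
G^\Omega(u,\tau):=\Tr g_T\big(H^\Omega(u)-\tau\big)=\min_{0\leq\Gamma\leq1}2\Tr\big[(H^\Omega(u)-\tau)\Gamma+T\mathsf S(\Gamma)\big].
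\end{equation}
The free energy of $\Ne\in(0,2\#\Omega)$ electrons is
\begin{equation}\label{eq:E}
E^\Omega(u):=\min_{\substack{0\leq\Gamma\leq1\\2\Tr\Gamma=\Ne}}2\Tr\big[H^\Omega(u)\Gamma+T\mathsf S(\Gamma)\big]
=\max_{\tau\in\R}\big(G^\Omega(u,\tau)+\tau\Ne\big).
\end{equation}
We call any maximiser $\mu$ a \emph{Fermi level} of $u$. For $T>0$ it is unique, and the minimiser is $\Gamma=f_T(H^\Omega(u)-\mu)$. For $T=0$ this formula holds on the orthogonal complement of $\ker(H^\Omega(u)-\mu)$.

\subsection{The homogeneous crystal}
Let $\Hh$ be the Hamiltonian of the undeformed lattice $\Lh$. Its symbol $\varepsilon(k)$ is a trigonometric polynomial, which we assume is not constant. Fix a filling $\nu\in(0,2)$; in \cite{CLO}, $\nu=1$. The bulk Fermi level $\muh=\muh(T)$ is defined by
\[
n_T(\muh)=\nu,\qquad\text{where}\quad n_T(\tau):=\frac{2}{|{\rm BZ}|}\int_{\rm BZ}f_T(\varepsilon(k)-\tau)\dd k
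\]
and ${\rm BZ}$ is the Brillouin zone. The function $n_T(\tau)$ is jointly continuous, and strictly increasing in $\tau$ while its value lies in $(0,2)$. Hence $\muh$ is unique and continuous in $T\geq0$. At low temperature we assume
\begin{flushleft}
{\bf (F)}\quad $\nabla\varepsilon(k)\neq0$ whenever $\varepsilon(k)=\muh(0)$.
\end{flushleft}
A trigonometric polynomial has finitely many critical values, so {\bf (F)} excludes only finitely many $\nu$.

\subsection{The spectral shift function}
We recall the following facts \cite[Chapter 8]{Yaf}. Let $A,B$ be self-adjoint operators with spectra in a compact interval $J$, and let $A-B$ have finite rank. There is a unique $\xi=\xi(\cdot\,;A,B)\in L^1(J)$ such that $\Tr[h(A)-h(B)]=\int h'\xi$ for smooth $h$. It satisfies
\begin{equation}\label{eq:rank}
|\xi(\cdot\,;A,B)|\leq{\rm rank}(A-B),\qquad \xi(\cdot\,;A,B)+\xi(\cdot\,;B,B')=\xi(\cdot\,;A,B').
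\end{equation}
For Lipschitz $h$ we define $\Delta_h(A,B):=\int h'\xi$, which for matrices equals $\Tr[h(A)-h(B)]$. For $h\in C^1(J)$, approximation by polynomials gives
\begin{equation}\label{eq:coupling}
\Delta_h(A,B)=\int_0^1\Tr\big[(A-B)\,h'\big(B+s(A-B)\big)\big]\dd s .
\end{equation}

\section{Thermodynamic limit of a crystal defect}\label{sec:results}

\subsection{The limit problem}
Fix $\gamma>0$, write $D_\rho u(\ell)=u(\ell+\rho)-u(\ell)$, and set
\[
|Du(\ell)|^2:=\sum_{\rho\in\Lambda-\ell}e^{-2\gamma|\rho|}|D_\rho u(\ell)|^2,\qquad \|Du\|^2:=\sum_{\ell\in\Lambda}|Du(\ell)|^2 .
\]
The energy space is $\WH=\{u:\|Du\|<\infty\}$. The finitely supported displacements $\Wc$ are dense in it with respect to this seminorm \cite{CNO}. For admissible $u\in\Wc$ and $T\geq0$ define
\begin{equation}\label{eq:Ginf}
\G(u,\tau):=2\int f_T(\lambda-\tau)\,\xi\big(\lambda;H(u),H(0)\big)\dd\lambda,\qquad \G(u):=\G(u,\muh).
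\end{equation}
For $T>0$ this is the grand potential difference functional of \cite{CLO}.

\begin{lemma}\label{lem:G}
For admissible $u\in\Wc$ we have $G^\Omega(u,\tau)-G^\Omega(0,\tau)\to\G(u,\tau)$ as $\Omega\uparrow\Lambda$. Let $\mathcal B\subset\WH$ be an open ball of displacements admissible with a common parameter. Then $\G(u)-C\|Du\|^2$ is concave on $\mathcal B\cap\Wc$. If $\G$ is bounded below on $\mathcal B\cap\Wc$, it has a unique continuous extension to $\mathcal B$.
\end{lemma}

We call $\bar u\in\WH$ \emph{strongly stable} at temperature $T$, with parameters $(\bar c,r,\mathfrak m,M)$, if the following holds on $\mathcal B=\{u:\|Du-D\bar u\|<2r\}$. Every $u\in\mathcal B$ is admissible with parameter $\mathfrak m$ and has $\|Du\|\leq M$, the functional $\G$ extends continuously to $\mathcal B$, and, with $\bar c>0$,
\begin{equation}\label{eq:stab}
\G(u)\geq\G(\bar u)+\bar c\,\|Du-D\bar u\|^2\qquad\forall\,u\in\mathcal B .
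\end{equation}
For $T>0$ the functional is $C^2$, so this is equivalent to the hypothesis of \cite{CLO} that $\bar u$ is a local minimiser with coercive Hessian.

\subsection{Limit of the chemical potential}
Let $L:=R+\Rb$, $\Lambda_R:=\Lambda\cap B_L$ and $N_R:=\#\Lambda_R$. We write $H_R,G_R,E_R$ for the quantities \eqref{eq:H}--\eqref{eq:E} with $\Omega=\Lambda_R$. Let $X_R$ be the space of displacements vanishing outside $B_R$. The finite problem is to find
\begin{equation}\label{eq:PR}
\bar u_R\in\arg\min\{E_R(u):u\in X_R\text{ admissible}\},
\end{equation}
in the sense of local minimality.

We compare $\Ne$ with the number of electrons that the unrelaxed cluster holds at the bulk Fermi level:
\[
N_R^0:=2\Tr f_T\big(H_R(0)-\muh\big),\qquad \sigma:=\frac{|\Ne-N^0_R|}{N_R}.
\]
With a constant $\eta>0$ to be fixed in Lemma~\ref{lem:poly}, put
\begin{equation}\label{eq:omega}
\omega:=\frac{e^{-\eta T\Rb}}{\Rb},\qquad \delta:=\sigma+L^{-d/2}+\min\{\omega,L^{-1}\}.
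\end{equation}

\medskip\noindent\emph{Range of temperatures.} In the next three statements, $T$ ranges over a fixed interval $[0,T_{\max}]$ and {\bf (F)} is assumed. They also hold without {\bf (F)} on any interval $[T_{\min},T_{\max}]$ with $T_{\min}>0$. Constants depend only on the model, on $\nu$, on this interval, and on those of the parameters $\bar c,r,\mathfrak m,M$ that occur.

\begin{lemma}\label{lem:surface}
For $L\geq1$ we have $|N^0_R-\nu N_R|\leq CL^{d-1}$.
\end{lemma}

Consequently $\delta\leq C(1+C_0)/L$ for large $L$ whenever
\begin{equation}\label{eq:neutral}
|\Ne-\nu N_R|\leq C_0L^{d-1}.
\end{equation}
This includes the case of bounded $|\Ne-\nu N_R|$ considered in \cite{CLO}.

\begin{theorem}\label{th:mu}
Let $u\in X_R$ be admissible with parameter $\mathfrak m$, and let $\|Du\|\leq M$. There are $R_0,c_0,C$ such that, if $R,\Rb\geq R_0$ and $\delta\leq c_0$, every Fermi level $\mu$ of $u$ satisfies $|\mu-\muh|\leq C\delta$.
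\end{theorem}

\subsection{Main result: the thermodynamic limit}
The error cannot be smaller than the best approximation error $\alpha_R$. Our estimate involves a slightly larger quantity $\bar\alpha_R$:
\[
\alpha_R:=\min_{v\in X_R}\|Dv-D\bar u\|,\qquad
\bar\alpha_R:=\alpha_R+R^{-d/2}\Big(1+\sum_{1\leq2^j\leq R}2^{j/2}\alpha_{2^j}\Big)^2 .
\]
Since $\alpha_R\to0$, the sum is $o(R^{1/2})$, and so $\bar\alpha_R\to0$ for every $\bar u\in\WH$. If $\alpha_R=O(R^{-\kappa})$ with $0<\kappa\leq d/2$, the sum is $O(R^{1/2-\kappa})$, $O(\log R)$ or $O(1)$ according as $\kappa<\frac12$, $\kappa=\frac12$ or $\kappa>\frac12$. In each case $\bar\alpha_R=O(R^{-\kappa})$.

\begin{theorem}\label{th:main}
Let $\bar u$ be strongly stable at temperature $T$, and set
\[
\Theta:=\bar\alpha_R+R^{d/2}\omega+\min\{R^{d/2},T^{-2}\}\,\delta .
\]
There are $R_0,c_0,C$, independent of $T$, such that for $R,\Rb\geq R_0$ and $\Theta\leq c_0$ problem \eqref{eq:PR} has a solution $\bar u_R$ with
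\begin{equation}\label{eq:main}
\|D\bar u_R-D\bar u\|\leq C\Theta,\qquad|\bar\mu_R-\muh|\leq C\delta
\end{equation}
for every Fermi level $\bar\mu_R$ of $\bar u_R$.
\end{theorem}

Together with Lemma~\ref{lem:surface} this gives \eqref{eq:intro}. We record two special cases.

\begin{corollary}[zero temperature]\label{cor:zero}
Assume {\bf (F)} and \eqref{eq:neutral}, and let $\bar u$ be strongly stable at $T=0$. If $R$ and $\Rb/R^{d/2}$ are large enough, then \eqref{eq:PR} has a solution with
\[
\|D\bar u_R-D\bar u\|\leq C\big(\bar\alpha_R+R^{d/2}/\Rb\big),\qquad|\bar\mu_R-\muh|\leq C/L .
\]
\end{corollary}

\begin{corollary}[positive temperature]\label{cor:pos}
Let $\bar u$ be strongly stable at a fixed $T>0$; {\bf (F)} is not required. There is $c_{\rm b}=c_{\rm b}(T)$ such that, for $R$ large, $\sigma$ small and $\Rb\geq c_{\rm b}\log R$, problem \eqref{eq:PR} has a solution with
\[
\|D\bar u_R-D\bar u\|+|\bar\mu_R-\muh|\leq C_T\big(R^{-d/2}+\sigma\big),\qquad
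|\bar\mu_R-\muh|\geq2T\sigma-CL^{-d/2}.
\]
\end{corollary}

Taking $\Ne$ to be an integer nearest to $N_R^0$ thus gives the rate $R^{-d/2}$. For neutral clusters in three dimensions the rate $R^{-1}$ of \eqref{eq:CLO} cannot in general be improved; see Remark~\ref{rem:neutral}.

The converse result \cite[Theorem 3.3]{CLO} also has a counterpart at zero temperature. It allows the temperature and the domain to vary together in any manner, and needs neither {\bf (F)} nor a condition on the buffer.

\begin{theorem}\label{th:converse}
Let $R_j\to\infty$, $T_j\to T\in[0,\infty)$ and $N_{{\rm e},j}/N_{R_j}\to\nu$. Let $u_j$ solve \eqref{eq:PR}, with a common admissibility parameter and $\sup_j\|Du_j\|<\infty$. Then their Fermi levels converge to $\muh(T)$. Along a subsequence, the differences $D_\rho u_j(\ell)$ converge to those of an admissible $\bar u\in\WH$. The limit is in force balance,
\[
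\Tr\Big[\bar\Gamma\,\frac{\partial H(\bar u)}{\partial u(\ell)}\Big]=0\qquad\forall\,\ell\in\Lambda,
\]
where $0\leq\bar\Gamma\leq1$ equals $f_T(H(\bar u)-\muh)$, except possibly on $\ker(H(\bar u)-\muh)$ if $T=0$.
\end{theorem}

\subsection{Optimality of the buffer width}

\begin{theorem}\label{th:sharp}
For $d=2$ and for $d=3$ there is a model \eqref{eq:H}, with $\Lambda=\Lh$ and $\nu=1$, that has the following properties at $T=0$. It satisfies {\bf (F)}, and $\bar u=0$ is strongly stable. If \eqref{eq:neutral} holds and $R,\Rb\geq R_0$, then every solution of \eqref{eq:PR} satisfies
\[
\|D\bar u_R-D\bar u\|\geq c\min\Big\{1,\frac{R^{d/2}}{R+\Rb}\Big\}.
\]
Here $c$ and $R_0$ may depend on $C_0$.
\end{theorem}

For this model, solutions converging to $\bar u$ as $R,\Rb\to\infty$ exist if and only if $\Rb/R^{d/2}\to\infty$. Moreover $\bar\alpha_R=R^{-d/2}$, so the displacement bound of Corollary~\ref{cor:zero} is attained, up to a constant, throughout the range $R^{d/2}\ll\Rb\leq R^d$.

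\section{Conclusions}\label{sec:concl}

Relaxed defects in a tight binding metal have a grand-canonical limit at every temperature, including zero, and the limiting Fermi level is that of the host. This differs from the zero temperature insulator, where the Fermi level can depend on the defect and on the electron numbers \cite{OT}. What changes at low temperature is the buffer: its influence is damped on the length scale $1/T$, and at $T=0$ its width must in general exceed $R^{d/2}$.

Several questions remain. As in \cite{CLO}, we assume that a stable defect exists. At $T=0$ we do not prove a decay rate for $\bar u$, so the rate in $R$ is expressed through the best approximation error. The example in Theorem~\ref{th:sharp} has a flat Fermi surface, and a thinner buffer may suffice when the surface is curved. Finally, we have not treated van Hove fillings at low temperature, periodic supercells, dislocations or $d=1$.

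\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries and proof of Lemma \ref{lem:G}}\label{sec:prelim}

Fix $\mathfrak m$ and let $r_0:=\max\{1,R_{\rm c}/\mathfrak m\}$. In \eqref{eq:H} we omit all pairs whose reference distance exceeds $r_0$, and we modify $\varrho$ and $h_{\rm hop}$ so that they are constant very near $0$. This does not affect $\Hh$ or any displacement admissible with parameter $\mathfrak m$. Now $H(u)$ is defined for all $u$ and has range $r_0$. Each entry in row $\ell$ is a $C^2$ function of $(D_\rho u(\ell))_{|\rho|\leq r_0}$, bounded together with its derivatives.

Assume $R,\Rb\geq4r_0$ and $R\geq R_{\rm def}$. For $u\in X_R$, the matrices $H(u)-H(0)$ and $H_R(u)-H_R(0)$ coincide and are supported in $B_{R+r_0}$. We fix a compact interval $J$ containing the spectra of all Hamiltonians that occur below.

\begin{proof}[Proof of Lemma \ref{lem:G}]
Fix $u\in\Wc$. By \eqref{eq:rank}, the functions $\xi(\cdot\,;H^\Omega(u),H^\Omega(0))$ are uniformly bounded. By \eqref{eq:coupling}, each of their moments equals that of $\xi(\cdot\,;H(u),H(0))$ once $\Omega$ is large. They therefore converge weakly in $L^2(J)$, which proves the first claim.

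If $0\leq\Gamma\leq1$ then $|\Gamma_{\ell k}|\leq1$. Hence the second derivative of $u\mapsto\Tr[H^\Omega(u)\Gamma]$ in a direction $w$ is at most $C\|Dw\|^2$. By \eqref{eq:G}, $G^\Omega(u,\tau)-C\|Du\|^2$ is a minimum of concave functions. It is thus concave, and so is the limit $F(u):=\G(u)-C\|Du\|^2$.

Suppose $F$ is bounded below on $\mathcal B\cap\Wc$. The inequality $F(u_0+w)\leq2F(u_0)-F(u_0-w)$ shows that $F$ is bounded on every ball of $\Wc$ contained in $\mathcal B$. A bounded concave function on a ball is Lipschitz on smaller concentric balls. The extension now follows by density.
\end{proof}

Under {\bf (F)}, choose $s_0,T_0\in(0,1]$ such that $I:=[\muh(0)-4s_0,\muh(0)+4s_0]$ contains no critical value of $\varepsilon$, and $|\muh(T)-\muh(0)|\leq s_0$ for $T\leq T_0$. Define
\[
I_T:=\begin{cases}I,&T\leq T_0,\\ [\muh(T)-1,\muh(T)+1],&T>T_0,\end{cases}
\qquad \mathcal Z:=\big(I+i(0,1]\big)\cup(\R+i).
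\]
If instead $T\geq T_{\min}>0$ and {\bf (F)} is not assumed, take $s_0=1$, $T_0=T_{\min}/2$ and $\mathcal Z=\R+i$. Only the case $T>T_0$ then occurs in what follows.

The band edges are critical values, so $I$ lies inside the band. By the coarea formula, $n_0'$ is continuous and positive on $I$. Since $n_T=(-f_T')*n_0$, we obtain
\begin{equation}\label{eq:dos}
n_T'(\tau)\geq c\qquad\text{for }|\tau-\muh(T)|\leq s_0
\end{equation}
when $T\leq T_0$. For $T>T_0$, \eqref{eq:dos} is immediate.

\subsection{Comparison of finite and infinite systems}

Let $\Res_z:=(\Hh-z)^{-1}$. The first lemma is a lattice form of the Agmon--H\"ormander estimate \cite{AH}.

\begin{lemma}\label{lem:green}
For $z\in\mathcal Z$, $\ell\in\Lh$ and $s\geq1$,
\[
\sum_{m\in\Lh\cap B_s}|(\Res_z)_{\ell m}|^2\leq Cs .
\]
In particular $|(\Res_z)_{00}|\leq C$.
\end{lemma}

\begin{proof}
The claim is trivial when $\im z$ is bounded below. By compactness we may therefore assume that $z$ is close to a given $\lambda\in I$. In lattice coordinates, the entries of $\Res_z$ are the Fourier coefficients of $(\varepsilon-z)^{-1}$. Split this function with a smooth partition of unity. The piece supported away from $\{\varepsilon=\lambda\}$ is bounded in $L^2$.

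Each remaining piece is $\chi/(\varepsilon-z)$, where $\chi$ has small support on which one partial derivative of $\varepsilon$, say the first, does not vanish. Write $k=(k_1,k')$. The analytic implicit function theorem gives
\[
\varepsilon(k)-z=\big(k_1-\zeta(k',z)\big)\,a(k,z),
\]
with $a$ analytic and nonzero. The number $\zeta$ is not real, because $z$ is not. The Fourier transform of $k_1\mapsto(k_1-\zeta)^{-1}$ is bounded by $2\pi$, and that of $k_1\mapsto\chi/a$ is uniformly bounded in $L^1$. Hence
\[
\Big|\int\frac{\chi(k)\,e^{ik_1m_1}}{\varepsilon(k)-z}\dd k_1\Big|\leq C
\]
uniformly in $m_1,k',z$. By Parseval's identity in $k'$, the squared Fourier coefficients have a bounded sum over each hyperplane $\{m_1={\rm const}\}$. A ball of radius $s$ meets at most $Cs$ such hyperplanes.
\end{proof}

Polynomial approximation of the Fermi--Dirac function is a standard tool in tight binding; see, e.g., \cite{TCO}. We need a version in which the error has a polynomial majorant, for which we use the Fej\'er kernel.

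\begin{lemma}\label{lem:poly}
There is $\eta>0$ with the following property. For $T>0$, $\tau\in I_T$ and $s\geq1$, there are real polynomials $p,q$ of degree at most $s/(4r_0)$ and a point $z\in\mathcal Z$ such that
\[
|f_T(x-\tau)-p(x)|\leq q(x)\leq C\,\frac{e^{-8\eta Ts}}{s}\,\im\frac1{x-z}\qquad\forall\,x\in J .
\]
\end{lemma}

\begin{proof}
After a fixed rescaling of energies, $y:=x-\tau$ lies in $[-1,1]$ for all $x\in J$. Let $n$ be the largest odd integer with $2n-2\leq s/(4r_0)$; it is comparable to $s$. Then
\[
\pi_n(y):=\Big(\frac{\sin(n\arcsin y)}{ny}\Big)^2
\]
is an even polynomial of degree $2n-2$ with real zeros, and $0\leq\pi_n(y)\leq2/(1+n^2y^2)$ on $[-1,1]$. For $t>0$, the function $\pi_n(it)=\big(\sinh(n\,{\rm arsinh}\,t)/(nt)\big)^2$ is increasing, and $\pi_n(i\pi T)\geq ce^{cnT}$ for $T\leq T_{\max}$.

With $t_j=(2j+1)\pi T$ we have $f_T(y)=\frac12-2T\sum_{j\geq0}y/(y^2+t_j^2)$. Define
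\[
p:=\frac12-2T\sum_{j\geq0}\frac{y}{y^2+t_j^2}\Big(1-\frac{\pi_n(y)}{\pi_n(it_j)}\Big),\qquad
q:=\frac{\pi_n(y)}{2\pi_n(i\pi T)} .
\]
Each summand is a polynomial of degree at most $2n-2$ and the series converges pointwise, so $p$ is such a polynomial too. The terms of the series for $f_T-p$ have a common sign. Therefore
\[
|f_T(y)-p|\leq\frac{\pi_n(y)}{\pi_n(i\pi T)}\,\big|f_T(y)-\tfrac12\big|\leq q\leq\frac{Ce^{-cnT}}{1+n^2y^2}.
\]
For $T\leq T_0$ take $z=\tau+i/n$. For $T>T_0$ take $z=\tau+i$ and use $e^{-cnT}\leq Cn^{-1}e^{-cnT/2}$.
\end{proof}

To remove the defect core, define a matrix $V(u)$ on $\Lh$ by
\[
V(u)_{\ell k}:=\big(H(u)-H(0)\big)_{\ell k}\quad\text{if }|\ell|,|k|>R_{\rm def}+r_0,
\]
and $V(u)_{\ell k}:=0$ otherwise. Let $A_0=\{|\ell|<2\}$ and $A_j=\{2^j\leq|\ell|<2^{j+1}\}$ for $j\geq1$. For a finitely supported symmetric matrix $V$ put
\[
|V|_\ell:=\sum_k|V_{\ell k}|,\qquad \|V\|_*:=\sum_{j\geq0}2^{j/2}\Big(\sum_{\ell\in A_j}|V|_\ell^2\Big)^{1/2}.
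\]
In the next two lemmas, $u,v\in X_R$ satisfy $\|Du\|,\|Dv\|\leq M$, and
\[
\Q:=1+\|V(v)\|_*^2+R^{d/2}\|Du-Dv\| .
\]

\begin{lemma}\label{lem:key}
Let $z\in\mathcal Z$, $h\in C^1(J)$ and $q\in C(J)$ satisfy $|h'|\leq q\leq\im(\cdot-z)^{-1}$ on $J$. Then
\[
\big|\Delta_h\big(H(u),H(v)\big)\big|\leq C\Q .
\]
If $q$ is a polynomial of degree at most $\Rb/(4r_0)$, the same bound holds with $H_R$ in place of $H$.
\end{lemma}

\begin{proof}
Write $V=V(v)$, $W=V(u)-V(v)$ and $t=\im z$. Note that $\int_J|h'|\leq\pi$. By \eqref{eq:rank}, changing either argument of $\Delta_h$ by an operator of rank $m$ changes its value by at most $\pi m$.

The operators $H(u)$ and $\Hh+V(u)$ agree after a bounded number of rows and columns are deleted. The same is true for $v$, and in finite volume. It therefore suffices to bound $\Delta_h(A+V+W,A+V)$, where $A$ is either $\Hh$ or the Hamiltonian of the undeformed cluster $\Lh\cap B_L$.

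{\it Step 1. Factorisation.}
Let $U_1,U_2:\ell^2(\Lh)\to\ell^2(\Lh\cap B_{R+r_0})$ be multiplication by $|V|_\ell^{1/2}$ and $|W|_\ell^{1/2}$. Since $|\langle\psi,V\psi\rangle|\leq\sum_\ell|V|_\ell|\psi_\ell|^2$, and likewise for $W$, we can write
\[
V=U_1^*Z_1U_1,\qquad W=U_2^*Z_2U_2
\]
with self-adjoint contractions $Z_1,Z_2$. Let $K$ be the block operator with entries $K_{ab}=U_a\Res_zU_b^*$.

By Lemma~\ref{lem:green}, the matrix $(|(\Res_z)_{\ell k}|^2)_{\ell\in A_i,k\in A_j}$ has row sums at most $C2^j$ and column sums at most $C2^i$. Its norm is thus at most $C2^{(i+j)/2}$. Summing over $i,j$ gives $\|K\|_\F^2\leq C(\|V\|_*+\|W\|_*)^2$. By the Cauchy--Schwarz inequality,
\[
\|W\|_*^2\leq CR\|Du-Dv\|^2,\qquad \sum_\ell|W|_\ell\leq CR^{d/2}\|Du-Dv\| .
\]
As $d\geq2$ and $\|Du-Dv\|\leq2M$, we conclude that
\begin{equation}\label{eq:KF}
\|K\|_\F^2+\sum_\ell|W|_\ell\leq C\Q .
\end{equation}

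{\it Step 2. Removal of resonant directions.}
For $b=1,2$, let $\Pi_b$ be the spectral projection of $K_{1b}^*K_{1b}+K_{2b}^*K_{2b}$ onto $[0,\frac18]$. Its corank is at most $8\|K\|_\F^2$. Put $\Pi=\Pi_1\oplus\Pi_2$. Each block column of $K\Pi$ has norm at most $8^{-1/2}$, so $K':=\Pi K\Pi$ satisfies $\|K'\|\leq\frac12$. For $0\leq s\leq1$ define
\[
Y_b:=\Pi_bU_b,\qquad Y:=\begin{pmatrix}Y_1\\Y_2\end{pmatrix},\qquad Z^s:=Z_1\oplus sZ_2,\qquad V^s:=Y^*Z^sY .
\]
The operators $V^s$ are uniformly bounded and supported in $B_{R+r_0}$. Both $V^0-V$ and $V^1-(V+W)$ have rank at most $C\Q$. By \eqref{eq:coupling},
\begin{equation}\label{eq:step2}
|\Delta_h(A+V+W,A+V)|\leq C\Q+\int_0^1\Tr\big[Y_2\,q(A+V^s)\,Y_2^*\big]\dd s .
\end{equation}
If $q$ is a polynomial of degree at most $\Rb/(4r_0)$, this trace involves only entries of $A$ in $B_{L-r_0}$. It is then the same for both choices of $A$. We may thus take $A=\Hh$.

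{\it Step 3. The local density of states.}
Let $\Res^s=(\Hh+V^s-z)^{-1}$. By the bound on $q$, the trace in \eqref{eq:step2} is at most $t\|Y_2\Res^s\|_\F^2$. The resolvent identity gives
\begin{equation}\label{eq:resid}
Y\Res^s=Y\Res_z-K'Z^s\,Y\Res^s .
\end{equation}
Since $t\|Y\Res_z\|^2=\|\im K'\|\leq\frac12$, it follows that $t\|Y\Res^s\|^2\leq2$. The second component of \eqref{eq:resid} now yields
\[
t\|Y_2\Res^s\|_\F^2\leq2t\|U_2\Res_z\|_\F^2+4\|K\|_\F^2
=2\im(\Res_z)_{00}\sum_\ell|W|_\ell+4\|K\|_\F^2 .
\]
This is at most $C\Q$, by Lemma~\ref{lem:green} and \eqref{eq:KF}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\Phi_R(\tau):=G_R(u,\tau)-G_R(v,\tau)$ and $\Phi(\tau):=\G(u,\tau)-\G(v,\tau)$. For $\tau,\tau'\in I_T$,
\begin{align}
|\Phi_R(\tau)-\Phi(\tau)|&\leq C\omega\Q,\label{eq:buffer}\\
|\Phi(\tau)-\Phi(\tau')|&\leq C|\tau-\tau'|\min\big\{\Q,\;T^{-2}\|Du-Dv\|\big\}.\label{eq:shift}
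\end{align}
Moreover, $\Phi_R-\Phi$ is Lipschitz in $\tau$ with constant $CL^{d-1}$.
\end{lemma}

\begin{proof}
All energies are continuous in $T$ at fixed $\tau$, so we may assume $T>0$.

Apply Lemma~\ref{lem:poly} with $s=\Rb$, and write $g_T(\cdot-\tau)=P+h$ with $P'=2p$. By \eqref{eq:coupling} and the bound on the degree, $\Delta_P(H_R(u),H_R(v))=\Delta_P(H(u),H(v))$. Lemma~\ref{lem:key}, applied to $h/(C\omega)$, bounds each of the two remaining terms by $C\omega\Q$. This proves \eqref{eq:buffer}.

Put $f=f_T(\cdot-\tau)$, so that $\Phi'(\tau)=-2\Delta_f(H(u),H(v))$. On $J$ we have $|f'|\leq C\im(\cdot-z)^{-1}$, where $z=\tau+iT$ if $T\leq T_0$ and $z=\tau+i$ otherwise. Lemma~\ref{lem:key} gives $|\Phi'|\leq C\Q$.

For the second bound in \eqref{eq:shift}, extend all Hamiltonians by zero to $\ell^2(\Lambda\cup\Lh)$. Set $w=u-v$ and $W'=H(u)-H(v)$. Then $\|W'\|_\F\leq C\|Dw\|$, and both $H(u)-\Hh$ and $H(v)-\Hh$ have bounded Hilbert--Schmidt norm. Using \eqref{eq:coupling} and the standard inequality
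\begin{equation}\label{eq:lip}
\|\phi(A)-\phi(B)\|_\F\leq{\rm Lip}(\phi)\|A-B\|_\F,
\end{equation}
we find
\[
\Delta_f(H(u),H(v))=\Tr[W'f'(\Hh)]+O\big(T^{-2}\|Dw\|\big).
\]
The entries of $f'(\Hh)$ are $O(T^{-1})$ and are translation invariant on $\Lh$. For $\ell$ outside a fixed ball and $|\rho|\leq r_0$, Taylor expansion gives
\[
W'_{\ell,\ell+\rho}=\sum_{|\rho'|\leq r_0}c_{\rho\rho'}\cdot D_{\rho'}w(\ell)+O\big((|Du(\ell)|+|Dv(\ell)|)\,|Dw(\ell)|\big),
\]
with coefficients independent of $\ell$. Redefine $w$ on the core of $\Lh$ to be its value at one fixed site outside the core. Then the linear term sums to zero over $\Lh$. The finitely many terms inside the fixed ball, and the sum of the remainders, are $O(\|Dw\|)$. Hence $|\Tr[W'f'(\Hh)]|\leq CT^{-1}\|Dw\|$, and \eqref{eq:shift} follows.

Finally, let $H^{\rm ext}$ be the compression of $H(0)$ to $\Lambda\setminus\Lambda_R$. Then $H(u)-H_R(u)\oplus H^{\rm ext}$ has rank $O(L^{d-1})$, and likewise for $v$. By \eqref{eq:rank}, the spectral shift functions defining $\Phi_R$ and $\Phi$ differ by $O(L^{d-1})$. Since $\int|f_T'|=1$, the last claim follows.
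\end{proof}

\subsection{Proof of Lemma \ref{lem:surface}}

Summing a site-by-site estimate would lose a factor $\log L$. We avoid this by estimating the charge outside the ball, where convexity helps: a straight path between two points of the ball does not leave it.

\begin{proof}
We may assume that $L$ is large. Let $P$ be the projection onto the sites of $\Lh\cap B_L$, and let
\[
\tilde H:=P\Hh P+P^\perp\Hh P^\perp,\qquad F:=\tilde H-\Hh .
\]
The matrix $F$ is supported on the set $\Sigma$ of sites within distance $r_0$ of $\partial B_L$, and $\#\Sigma\leq CL^{d-1}$. Define
\[
D_{\rm in}(\phi):=\Tr P\big(\phi(\tilde H)-\phi(\Hh)\big),\qquad
D_{\rm out}(\phi):=\Tr P^\perp\big(\phi(\tilde H)-\phi(\Hh)\big),
\]
the latter for smooth $\phi$ only. The matrices $H_R(0)$ and $P\Hh P$ agree after $O(L^{d-1})$ rows and columns in $B_L$ are deleted. By interlacing, it suffices to show that $D_{\rm in}(f_T(\cdot-\muh))=O(L^{d-1})$.

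{\it Step 1. Reduction to step functions.}
Duhamel's formula gives
\begin{equation}\label{eq:duh}
\|e^{is\tilde H}-e^{is\Hh}\|_{\rm tr}\leq C|s|L^{d-1}.
\end{equation}
By Fourier inversion, after cutting off $\phi$ outside a neighbourhood of $J$,
\begin{equation}\label{eq:smooth}
|D_{\rm in}(\phi)|+|D_{\rm out}(\phi)|\leq C\|\phi\|_{C^3}L^{d-1}.
\end{equation}
This settles the case $T>T_0$. For $0<T\leq T_0$ write
\[
f_T(x-\muh)=\int\mathbf 1_{\{x<\lambda\}}\,|f_T'(\lambda-\muh)|\dd\lambda .
\]
Insert a smooth cutoff in $\lambda$ that equals one for $|\lambda-\muh(0)|\leq2s_0$ and vanishes for $|\lambda-\muh(0)|\geq3s_0$. The complementary part is bounded in $C^3$ uniformly in $T$. It therefore suffices, also for $T=0$, to prove
\begin{equation}\label{eq:steps}
|D_{\rm in}(\mathbf 1_{(-\infty,\lambda)})|+|D_{\rm in}(\mathbf 1_{(-\infty,\lambda]})|\leq CL^{d-1}\qquad\text{for }|\lambda-\muh(0)|\leq3s_0 .
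\end{equation}

{\it Step 2. A one-sided bound at each scale.}
Fix $0\leq\phi\in C_c^\infty(\R)$, and let $\phi_t=\phi((\cdot-\lambda)/t)$ with $\lambda\in I$ and $L^{-1}\leq t\leq1$. We claim that
\begin{equation}\label{eq:oneside}
D_{\rm out}(\phi_t)\geq-Ct^{1/4}L^{d-1}.
\end{equation}
By \eqref{eq:smooth} we may assume that $t$ is small. Put $b=t^{-3/4}$ and $s_*=t^{-9/8}$. Choose a smooth $\chi:\R^d\to[0,1]$ that vanishes on $B_{L+b}$, equals one outside $B_{L+2b}$, and satisfies $|\nabla^j\chi|\leq C_jb^{-j}$.

The function $P^\perp-\chi$ is nonnegative and supported on $O(bL^{d-1})$ sites. Moreover $\phi_t(\tilde H)\geq0$, and $\phi_t(\Hh)_{00}\leq Ct$ by Lemma~\ref{lem:green}. So $P^\perp-\chi$ contributes at least $-Ct^{1/4}L^{d-1}$ to $D_{\rm out}(\phi_t)$. It remains to show that the contribution of $\chi$ is $O(t^mL^{d-1})$ for every $m$.

Represent $\phi_t$ by its Fourier transform. Times $|s|>s_*$ are negligible, by \eqref{eq:duh} and the rapid decay of $\hat\phi$. Negative times are treated in the same way as positive ones. For $0\leq s\leq s_*$, two applications of Duhamel's formula express $e^{is\tilde H}-e^{is\Hh}$ through integrals of
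\[
e^{is_1\Hh}Fe^{is_2\Hh}\qquad\text{and}\qquad e^{is_1\Hh}Fe^{i(s-s_1-s_2)\tilde H}Fe^{is_2\Hh},
\]
with $0\leq s_1,s_2\leq s_*$. By cyclicity of the trace, it suffices to prove
\begin{equation}\label{eq:noreturn}
\big\|\mathbf 1_\Sigma\,e^{is_2\Hh}\chi\,e^{is_1\Hh}\mathbf 1_\Sigma\big\|\leq C_mt^m\qquad\text{for every }m .
\end{equation}
The entry at $x,y\in\Sigma$ is
\[
\frac1{|{\rm BZ}|^2}\sum_{w\in\Lh}\chi(w)\iint e^{i\varphi}\dd k\dd k',\qquad
\varphi=k\cdot(x-w)+s_2\varepsilon(k)+k'\cdot(w-y)+s_1\varepsilon(k').
\]
The power series of the exponential gives $|(e^{is\Hh})_{xw}|\leq e^{C|s|-|x-w|/r_0}$. Up to exponentially small errors, we may thus assume $|x-y|\leq Cs_*$ and cut off $\chi$ smoothly to $|w-x|\leq Cs_*$. The bounds on its derivatives are preserved, since $s_*\geq b$.

Split the integral smoothly according to the distance between $k$ and $k'$ on the torus. Where $|k-k'|\geq t^{1/2}$, each summation by parts in $w$ gains a factor $(bt^{1/2})^{-1}=t^{1/4}$. Where $|k-k'|\leq2t^{1/2}$, convexity of $B_{L+r_0}$ gives, for $w$ in the support of $\chi$,
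\[
\frac{|s_1\nabla_k\varphi-s_2\nabla_{k'}\varphi|}{s_1+s_2}
\geq\Big|w-\frac{s_1x+s_2y}{s_1+s_2}\Big|-Cs_*t^{1/2}\geq b-r_0-Ct^{-5/8}\geq\frac b2 .
\]
(If $s_1=s_2=0$ the entry vanishes.) In the variables $t^{-1/2}(k,k')$, the amplitude has bounded derivatives, the gradient of $\varphi$ is at least $\frac12t^{-1/4}$, and its higher derivatives are $O(t^{-1/8})$. Each integration by parts therefore again gains $t^{1/4}$. All remaining sums and volumes are bounded by fixed powers of $1/t$. The Schur test gives \eqref{eq:noreturn}, and hence \eqref{eq:oneside}.

{\it Step 3. Summation over scales.}
Let $\vartheta$ be smooth and nonincreasing, equal to one on $(-\infty,-2]$ and to zero on $[-1,\infty)$. For $\lambda\in I$ put
\[
\vartheta^-_t(x)=\vartheta\big((x-\lambda)/t\big),\qquad\vartheta_t^+(x)=1-\vartheta\big((\lambda-x)/t\big).
\]
Step 2 applies to $\vartheta^-_{t/2}-\vartheta^-_t$ and to $\vartheta^+_t-\vartheta^+_{t/2}$. Sum over dyadic scales, starting from \eqref{eq:smooth} at scale one. For the dyadic $t\in[L^{-1},2L^{-1})$ we obtain
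\[
D_{\rm out}(\vartheta_t^-)\geq-CL^{d-1},\qquad D_{\rm out}(\vartheta_t^+)\leq CL^{d-1}.
\]
By \eqref{eq:rank}, $|D_{\rm in}(\vartheta^\pm_t)+D_{\rm out}(\vartheta^\pm_t)|\leq\#\Sigma$. Thus $D_{\rm in}(\vartheta_t^-)\leq CL^{d-1}$ and $D_{\rm in}(\vartheta_t^+)\geq-CL^{d-1}$.

Now $\mathbf 1_{(-\infty,\lambda-2t]}\leq\vartheta_t^-$ and $\vartheta_t^+\leq\mathbf 1_{(-\infty,\lambda+2t)}$. Replacing $\vartheta_t^\pm$ by these step functions changes the bulk term $\Tr P\phi(\Hh)$ by $O(tL^d)=O(L^{d-1})$. Shifting $\lambda$ by $\pm2t$ proves \eqref{eq:steps}.
\end{proof}

\subsection{Proof of Theorem \ref{th:mu}}

\begin{proof}
The Fermi levels of $u$ are the maximisers of the concave function $\Psi_u(\tau):=G_R(u,\tau)+\tau\Ne$.

Consider first the zero displacement. Let $L/4\leq|\ell|\leq L/2$, and apply Lemma~\ref{lem:poly} with $s=L/8$. The diagonal entries of $p(H_R(0))$ and $q(H_R(0))$ at $\ell$ equal those for $\Hh$. By Lemma~\ref{lem:green},
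\[
\big|2f_T(H_R(0)-\tau)_{\ell\ell}-n_T(\tau)\big|\leq4q(\Hh)_{00}\leq CL^{-1}e^{-\eta TL}\leq C\delta\qquad\forall\,\tau\in I_T .
\]
The resulting bound extends to $T=0$ by taking the limit.

Let $N(\tau):=2\Tr f_T(H_R(0)-\tau)$. Every diagonal entry in this trace is nondecreasing in $\tau$, and at least $cN_R$ sites lie in the annulus above. Hence \eqref{eq:dos} gives
\[
\pm\big(N(\muh\pm s)-N_R^0\big)\geq N_R(cs-C\delta)\qquad\text{for }0\leq s\leq s_0 .
\]
Since $\Psi_0'=\Ne-N$ almost everywhere and $\sigma\leq\delta$, integration yields
\begin{equation}\label{eq:Psi0}
\Psi_0(\muh\pm s)-\Psi_0(\muh)\leq N_R\,s\,(C\delta-cs).
\end{equation}

Next apply Lemma~\ref{lem:compare} with $v=0$, so that $\Q\leq CR^{d/2}$ and $\Phi_R=\Psi_u-\Psi_0$. For $\delta\leq s\leq s_0$,
\[
|\Phi_R(\muh\pm s)-\Phi_R(\muh)|\leq CR^{d/2}s+C\min\{R^{d/2}\omega,\,L^{d-1}s\}\leq CN_R\,s\,\delta .
\]
In the last step we used $R^{d/2}\leq CN_R\delta$, and the fact that either $\omega\leq\delta\leq s$ or $L^{-1}\leq\delta$. Thus \eqref{eq:Psi0} also holds for $\Psi_u$. Take $s=C_1\delta$ with $C_1$ large, which is allowed if $c_0$ is small. Then $\Psi_u(\muh\pm s)<\Psi_u(\muh)$. By concavity, every maximiser lies within distance $s$ of $\muh$.
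\end{proof}

\subsection{Proof of Theorem \ref{th:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{th:main}]
{\it Step 1. Best approximation.}
Let $v\in X_R$ attain $\alpha_R$, and take $c_0<r$. The concavity in Lemma~\ref{lem:G} passes to the continuous extension, so
\[
\G(v)+\G(2\bar u-v)\leq2\G(\bar u)+C\alpha_R^2 .
\]
Since $\G(2\bar u-v)\geq\G(\bar u)$, we obtain
\begin{equation}\label{eq:upper}
\G(v)\leq\G(\bar u)+C\alpha_R^2 .
\end{equation}

To estimate $\|V(v)\|_*$, note that only shells $A_j$ with $2^{j-1}\leq R$ contribute. Those with $2^{j-1}\leq r_0$ contribute $O(1)$. For any other $j$, let $w\in X_{2^{j-1}}$ attain $\alpha_{2^{j-1}}$. The rows of $V(w)$ in $A_j$ vanish, and hence
\[
\Big(\sum_{\ell\in A_j}|V(v)|_\ell^2\Big)^{1/2}\leq C\|Dv-Dw\|\leq C\alpha_{2^{j-1}} .
\]
It follows that
\begin{equation}\label{eq:Vstar}
1+\|V(v)\|_*^2\leq CR^{d/2}\bar\alpha_R .
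\end{equation}

{\it Step 2. Passage to the grand potential.}
Let $u$ minimise $E_R$ on the compact set $\{u\in X_R:\|Du-D\bar u\|\leq r\}$. Let $\tau$ be a Fermi level of $v$. By \eqref{eq:E},
\[
G_R(u,\tau)+\tau\Ne\leq E_R(u)\leq E_R(v)=G_R(v,\tau)+\tau\Ne .
\]
In the notation of Lemma~\ref{lem:compare}, this says $\Phi_R(\tau)\leq0$. Since $\delta\leq C\Theta$, Theorem~\ref{th:mu} applies when $c_0$ is small. It gives $|\tau-\muh|\leq C\delta$ and $\tau\in I_T$.

{\it Step 3. Error estimate.}
Put $x=\|Du-D\bar u\|$. Then $\alpha_R\leq x$, so $\|Du-Dv\|\leq2x$. By \eqref{eq:Vstar}, $\Q\leq CR^{d/2}(\bar\alpha_R+x)$. Combining $\Phi_R(\tau)\leq0$ with \eqref{eq:buffer} and \eqref{eq:shift} gives
\[
\G(u)-\G(v)=\Phi(\muh)\leq C\big(R^{d/2}\omega+\min\{R^{d/2},T^{-2}\}\,\delta\big)(\bar\alpha_R+x).
\]
Together with \eqref{eq:upper}, this yields
\begin{equation}\label{eq:final}
\G(u)-\G(\bar u)\leq C\Theta(\Theta+x).
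\end{equation}
By \eqref{eq:stab}, the left-hand side is at least $\bar cx^2$. Hence $x\leq C\Theta$. If $c_0$ is small then $x<r$, so $\bar u_R:=u$ is a local minimiser of $E_R$ in $X_R$. The bound on its Fermi levels is Theorem~\ref{th:mu}.
\end{proof}

\begin{remark}
Estimate \eqref{eq:final} uses only that $\bar u$ minimises $\G$ on $\mathcal B$. Convergence as $\Theta\to0$ therefore also holds for degenerate minimisers, provided that $\inf\{\G(u):\rho\leq\|Du-D\bar u\|\leq r\}>\G(\bar u)$ for every $\rho\in(0,r]$.
\end{remark}

\begin{proof}[Proof of Corollaries \ref{cor:zero} and \ref{cor:pos}]
The first follows from Theorem~\ref{th:main} and Lemma~\ref{lem:surface}.

For fixed $T>0$, a strongly stable minimiser satisfies $|D\bar u(\ell)|\leq C_T(1+|\ell|)^{-d}$ \cite{CNO}, and truncation gives $\alpha_R\leq C_TR^{-d/2}$ (see \cite{EOS} and \cite[\S5.3]{CLO}). Hence $\bar\alpha_R\leq C_TR^{-d/2}$. With $c_{\rm b}=d/(\eta T)$ we have $\omega\leq R^{-d}$, so $\Theta\leq C_T(R^{-d/2}+\sigma)$. This proves the upper bound.

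For the lower bound, \eqref{eq:coupling} and $|f_T'|\leq1/(4T)$ give
\[
2T|\Ne-N_R^0|\leq N_R|\bar\mu_R-\muh|+\|H_R(\bar u_R)-H_R(0)\|_{\rm tr}.
\]
The last term is at most $CR^{d/2}$. Divide by $N_R$.
\end{proof}

\subsection{Proof of Theorem \ref{th:converse}}

Let $u$ solve \eqref{eq:PR}, and let $\Gamma$ be any minimiser in \eqref{eq:E}. Keeping $\Gamma$ fixed gives a smooth upper bound for $E_R$ that touches it at $u$. This upper bound also has a local minimum at $u$. Therefore, even at $T=0$,
\begin{equation}\label{eq:EL}
\Tr\Big[\Gamma\,\frac{\partial H_R(u)}{\partial u(\ell)}\Big]=0\qquad\forall\,\ell\in\Lambda\cap B_R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Let $H_j=H_{R_j}(u_j)$, with Fermi level $\mu_j$ and minimiser $\Gamma_j$. Outside a boundary layer of fixed width, $H_j$ agrees with $H(u_j)$, and $\|H(u_j)-\Hh\|_\F\leq C$. Hence $N_{R_j}^{-1}\Tr H_j^m\to(\Hh^m)_{00}$ for each $m$. The normalised eigenvalue distributions thus converge weakly to the bulk density of states, which has no atoms. Consequently
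\[
2N_{R_j}^{-1}\Tr f_{T_j}(H_j-\tau)\to n_T(\tau)\qquad\forall\,\tau\in\R .
\]
Since $n_T(\muh-s)<\nu<n_T(\muh+s)$ for all $s>0$, we obtain $\mu_j\to\muh$.

A diagonal argument and Fatou's lemma give the subsequence and $\bar u$. Extended by zero to $\ell^2(\Lambda)$, the $H_j$ are uniformly bounded, have a common range and converge entrywise. They therefore converge strongly to $H(\bar u)$. Passing to a further subsequence, $\Gamma_j$ converges weakly to some $\bar\Gamma$.

Let $\phi$ be continuous, and suppose that it vanishes near $\muh$ if $T=0$. Then $f_{T_j}(\cdot-\mu_j)\phi\to f_T(\cdot-\muh)\phi$ uniformly on $J$. It follows that
\[
\bar\Gamma\,\phi(H(\bar u))=f_T(H(\bar u)-\muh)\,\phi(H(\bar u)),
\]
which identifies $\bar\Gamma$. For each $\ell$, \eqref{eq:EL} involves a fixed finite set of matrix entries, so it passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

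In our example, electrons hop only along parallel chains. Each level holds two electrons, so in a cluster the chains of odd and even length have densities differing by order $1/L$. This difference exerts a force throughout $B_R$. To prevent a Peierls instability, we make the coupling to the nuclei vanish at twice the Fermi momentum.

We first collect some facts about a single chain $\{1,\dots,n\}$. Let $\mathsf h$ be the matrix with entries $-1$ between neighbours and zero elsewhere. Its eigenvalues are $\lambda_i=-2\cos k_i$, where $k_i=\pi i/(n+1)$, with eigenvectors $\sqrt{2/(n+1)}\,\sin(k_ix)$. The projection $P_m$ onto the lowest $m$ levels has diagonal
\begin{equation}\label{eq:density}
(P_m)_{xx}=\frac12+\frac{2m-n}{2(n+1)}-\frac{\sin((2m+1)k_x)}{2(n+1)\sin k_x}.
\end{equation}
For a potential $V$ and $k\in[\pi/3,2\pi/3]$,
\begin{equation}\label{eq:count}
\#\{\text{eigenvalues of }\mathsf h+V\text{ below }-2\cos k\}=nk/\pi+O(1+\|V\|_{\ell^1}).
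\end{equation}
This follows from the Pr\"ufer transformation \cite{KLS}. Indeed, let $\psi$ solve the eigenvalue recursion with $\psi_0=0$, $\psi_1=1$, and put $\zeta_x=\psi_x-e^{-ik}\psi_{x-1}$. Then $\zeta_{x+1}=e^{ik}\zeta_x+V_x\psi_x$ and $\im\zeta_{x+1}=\psi_x\sin k$. Each step increases $\arg\zeta_x$ by $k+O(|V_x|)$, and the correction never crosses a multiple of $\pi$. The sign changes of $\psi$ are counted by the right-hand side of \eqref{eq:count}, and Sturm's oscillation theorem applies.

The next lemma adapts the one-dimensional inequality of \cite{FLLS}, and its proof, to a finite chain. The estimate of the diagonal blocks is Rumin's method \cite{Rum}. We write $(Sv)_x=v_{x+1}$.

\begin{lemma}\label{lem:chain}
Let $|m-n/2|\leq m_0$, with $n$ large depending on $m_0$. Let $\tau=\frac12(\lambda_m+\lambda_{m+1})$, $0\leq\Gamma\leq1$ and $\K:=\Tr[(\mathsf h-\tau)(\Gamma-P_m)]$. Then $\K\geq0$. If $v$ is real and supported in $\{2,\dots,n\}$, and $\phi=(1+S)v$, then
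\[
|\Tr[\phi\,(\Gamma-P_m)]|\leq C(m_0)\,\|v\|_{\ell^2}\,\K^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Q=\Gamma-P_m$, $Q^-=-P_mQP_m$ and $Q^+=P_m^\perp QP_m^\perp$. Then $0\leq Q^\pm\leq1$ and $\K=\Tr[|\mathsf h-\tau|(Q^++Q^-)]$. Also $Q^2\leq Q^++Q^-$, because $\Gamma^2\leq\Gamma$.

For every $e>0$, at most $Cne$ eigenvalues lie within distance $e$ of $\tau$. So the projection $\Pi_e=\mathbf 1(|\mathsf h-\tau|>e)$ satisfies $(1-\Pi_e)_{xx}\leq Ce$. By the triangle inequality,
\[
\K\geq\int_0^\infty\Tr[\Pi_eQ^\pm\Pi_e]\dd e\geq\sum_x\int_0^\infty\big((Q^\pm_{xx})^{1/2}-(Ce)^{1/2}\big)_+^2\dd e\geq c\sum_x(Q^\pm_{xx})^2 .
\]
This bounds $\Tr[\phi Q^\pm]$ as required.

In the eigenbasis of $\mathsf h$ we have $\K\geq\Tr[|\mathsf h-\tau|Q^2]\geq\sum_{j\leq m<i}(\lambda_i-\lambda_j)|Q_{ij}|^2$. By the Cauchy--Schwarz inequality, it remains to show that
\begin{equation}\label{eq:lindhard}
\sum_{j\leq m<i}\frac{|\phi_{ij}|^2}{\lambda_i-\lambda_j}\leq C\|v\|_{\ell^2}^2 .
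\end{equation}
With $\hat\phi(k)=\sum_x\phi_xe^{ikx}$, we have for $j\leq m<i$
\[
|\phi_{ij}|\leq\frac{|\hat\phi(k_{i-j})|+|\hat\phi(k_{i+j})|}{n+1},\qquad\lambda_i-\lambda_j\geq c\,\frac{i-j}n .
\]
Each value $p=i-j$ occurs at most $p$ times. So the first term contributes at most $Cn^{-1}\sum_p|\hat\phi(k_p)|^2\leq C\|v\|^2_{\ell^2}$, by the discrete Parseval identity.

For the second term, use $|\hat\phi(k)|\leq|k-\pi||\hat v(k)|$ and $|i+j-n-1|\leq(1+2m_0)(i-j)$. Each summand is then at most $Cn^{-2}|\hat v(k_{i+j})|^2$. Each value of $i+j$ occurs at most $n$ times, and \eqref{eq:lindhard} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
{\it Step 1. The model.}
Choose $a_2,\dots,a_d>1$ such that $1,a_2^2,\dots,a_d^2$ are linearly independent over $\mathbb Q$. Let $\Lambda$ be generated by
\[
b_1=e_1,\qquad b_2=\tfrac14e_1+a_2e_2,\qquad\text{and, if $d=3$,}\quad b_3=a_3e_3 .
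\]
The only nonzero lattice vectors of length at most one are $\pm e_1$. Each of $b_2-e_1$, $b_2$, $b_2+e_1$ is determined by its length up to sign. Let $c_b=1,2,1$ respectively for these three vectors and their negatives, and $c_b=0$ for all other $b$.

Choose $R_{\rm c}$, not a lattice distance, such that $\mathcal R:=\{b\in\Lambda:0<|b|<R_{\rm c}\}$ contains all $b_i$ and all $b_i\pm b_j$ with $i\neq j$. Let $\mathsf k$ be a large constant. Take smooth functions with the following properties:
\begin{itemize}
\item $h_{\rm hop}=-1$ near $1$, and $h_{\rm hop}=0$ near all other lattice distances;
\item $\varrho\geq0$, and $\varrho(r)=1+c_b(r^2-|b|^2)+\mathsf k(r^2-|b|^2)^2$ near $r=|b|$, for $b\in\mathcal R$;
\item $h_{\rm ons}$ has period one, and $h_{\rm ons}(s)=s$ near $0$.
\end{itemize}
A \emph{chain} is the intersection of the domain with a lattice line parallel to $e_1$. On a convex domain, the undeformed Hamiltonian is the direct sum of the matrices $\mathsf h$ over chains. In particular $\varepsilon(k)=-2\cos(k\cdot e_1)$, $\muh=0$, and {\bf (F)} holds.

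Let $\|Du\|\leq r_1$, where $r_1=r_1(\mathsf k)$ is small. Then $H(u)-H(0)$ is a potential $V=V^{\rm lin}+V^{\rm nl}$ with $|V_\ell|\leq\frac16$, where
\[
V^{\rm lin}=2\sum_{b\in\mathcal R}c_b\,b\cdot D_bu,\qquad
V^{\rm nl}=\sum_{b\in\mathcal R}\Big(c_b|D_bu|^2+\mathsf k\big(2b\cdot D_bu+|D_bu|^2\big)^2\Big)\geq0 .
\]
Let $S$ be the shift by $e_1$. The identity
\[
b_2(S^{-1}+2+S)\pm e_1(S-S^{-1})=(1+S)\big[b_2(1+S^{-1})\pm e_1(1-S^{-1})\big]=:(1+S)\mathsf B_\pm
\]
shows that
\begin{equation}\label{eq:factor}
V^{\rm lin}=(1+S)v,\qquad v(\ell):=2(\mathsf B_+\cdot u)(\ell+b_2)-2(\mathsf B_-\cdot u)(\ell-b_2).
\end{equation}
Since $v$ vanishes for constant $u$, we have $|v(\ell)|\leq C|Du(\ell)|$.

{\it Step 2. Stability.}
We use the discrete Korn inequality
\begin{equation}\label{eq:korn}
\sum_{\ell}\sum_{b\in\mathcal R}|b\cdot D_bu(\ell)|^2\geq c\|Du\|^2\qquad\forall\,u\in\Wc .
\end{equation}
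To verify it, put $y_i=b_i\cdot\hat u(k)$ and $z_i=e^{ik\cdot b_i}-1$. Then
\[
y_iz_j+y_jz_i=(y_i+y_j)\big(e^{ik\cdot(b_i+b_j)}-1\big)-e^{ik\cdot b_j}y_iz_i-e^{ik\cdot b_i}y_jz_j .
\]
So the bonds $b_i$ and $b_i+b_j$ control $\sum_{i,j}|y_iz_j+y_jz_i|^2\geq2|y|^2|z|^2$. They therefore control all $D_{b_i}u$ in $\ell^2$, and hence $\|Du\|$. For $r_1$ small, \eqref{eq:korn} gives
\begin{equation}\label{eq:Vnl}
\sum_\ell V^{\rm nl}_\ell\geq c\,\mathsf k\|Du\|^2,\qquad\text{while}\qquad\sum_\ell V_\ell^{\rm lin}=0 .
\end{equation}

Let $u\in\Wc$, and let $\Omega$ be a large lattice parallelepiped whose chains have even length. Let $P$ and $\Gamma$ be the negative spectral projections of $H^\Omega(0)$ and $H:=H^\Omega(u)$. Then $P_{\ell\ell}=\frac12$. Since $\|H\|\leq3$, we have $6\Gamma\geq|H|-H\geq\frac13H^2-H$. On the support of $V$ we have $(H^2)_{\ell\ell}\geq2$, and so $\Gamma_{\ell\ell}\geq\frac1{12}$.

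Put $\K=\Tr[H^\Omega(0)(\Gamma-P)]$. Using \eqref{eq:factor}, \eqref{eq:Vnl} and Lemma~\ref{lem:chain} on each chain, we find
\begin{align*}
\tfrac12\big(G^\Omega(u,0)-G^\Omega(0,0)\big)&=\K+\Tr[V^{\rm lin}(\Gamma-P)]+\Tr[V^{\rm nl}\Gamma]\\
&\geq\K-C\|Du\|\K^{1/2}+c\,\mathsf k\|Du\|^2\geq(c\,\mathsf k-C)\|Du\|^2,
\end{align*}
with $c,C$ independent of $\mathsf k$. Fix $\mathsf k$ large. By Lemma~\ref{lem:G}, $\bar u=0$ is strongly stable.

{\it Step 3. Occupation of the chains.}
Let $u$ solve \eqref{eq:PR}. We may assume $\|Du\|<r_1$, since otherwise the claim holds. The matrix $H_R(u)$ is a direct sum over $O(L^{d-1})$ chains $\Cc$, of lengths $n_\Cc$. Filling its levels in increasing order gives a minimiser $\Gamma=\bigoplus\Gamma_\Cc$ in \eqref{eq:E}. With at most one exception, each $\Gamma_\Cc$ is the projection onto the lowest $m_\Cc$ levels of its chain.

Sum \eqref{eq:count} over chains, and use \eqref{eq:neutral} and $\|V\|_{\ell^1}\leq CR^{d/2}\leq CL^{d-1}$. This shows that the Fermi level is $O(1/L)$. Applying \eqref{eq:count} to a single chain, we obtain a constant $m_0$ such that
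\begin{equation}\label{eq:m0}
|m_\Cc-n_\Cc/2|\leq m_0\qquad\text{whenever }\|V\|_{\ell^1(\Cc)}\leq1 .
\end{equation}

{\it Step 4. The force on a chain.}
Consider a chain $\Cc$ that meets $B_{R/2}$ and whose $b_2$-coordinate is $1$ modulo $4$. Let $\Cc_\pm$ be the chains on the lines shifted by $\pm b_2$. These triples are pairwise disjoint. After discarding the one that may contain the exceptional chain, at least $cR^{d-1}$ remain. It therefore suffices to prove, for each of them, that
\begin{equation}\label{eq:goal}
y:=\Big(\sum_{\ell\in\Cc_-\cup\Cc\cup\Cc_+}|Du(\ell)|^2\Big)^{1/2}\geq c\,\frac{R^{1/2}}{L}.
\end{equation}
If $\|V\|_{\ell^1(\Cc_\pm)}>1$ for one of the two signs, then $y\geq cR^{-1/2}$, which implies \eqref{eq:goal}. So assume that \eqref{eq:m0} holds on both chains. Write $n_\pm,m_\pm,\Gamma_\pm$ for their data, and let $P_\pm=P_{m_\pm}$.

Let $w=e_2$ on the sites of $\Cc$ with $|\ell\cdot e_1|\leq R/4$, and $w=0$ elsewhere. The number $p$ of these sites is comparable to $R$. The potential $V^{\rm lin}$ generated by $w$ is $2a_2(\phi_--\phi_+)$. Here $\phi_\pm=(1+S)v_\pm$ is supported on $\Cc_\pm$, has sum $4p$ and total variation at most $8$, and $\|v_\pm\|_{\ell^2}\leq2p^{1/2}$. The derivative of $V^{\rm nl}$ at $u$ in the direction $w$ has $\ell^1$ norm at most $Cp^{1/2}y$. Thus \eqref{eq:EL} gives
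\begin{equation}\label{eq:f1}
|\Tr[\phi_-\Gamma_-]-\Tr[\phi_+\Gamma_+]|\leq Cp^{1/2}y .
\end{equation}

The projection $\Gamma_\pm$ minimises $\Tr[(\mathsf h+V)\,\cdot\,]$ among projections of rank $m_\pm$. Hence $\K_\pm:=\Tr[\mathsf h(\Gamma_\pm-P_\pm)]$ satisfies, by \eqref{eq:factor} and Lemma~\ref{lem:chain},
\[
\K_\pm\leq|\Tr[V(\Gamma_\pm-P_\pm)]|\leq Cy\K_\pm^{1/2}+Cy^2 .
\]
So $\K_\pm\leq Cy^2$. A second application of Lemma~\ref{lem:chain} allows us to replace $\Gamma_\pm$ by $P_\pm$ in \eqref{eq:f1}:
\begin{equation}\label{eq:f2}
|\Tr[\phi_-P_-]-\Tr[\phi_+P_+]|\leq Cp^{1/2}y .
\end{equation}

We evaluate the left-hand side with \eqref{eq:density}. On the support of $\phi_\pm$ we have $\sin k_x\geq\frac12$, and the last term of \eqref{eq:density} oscillates with frequency $\pi+O(1/L)$. By summation by parts it contributes $O(1/L)$. The lengths $n_\pm$ are comparable to $L$ and differ by $O(1)$. Therefore
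\[
\Tr[\phi_-P_-]-\Tr[\phi_+P_+]=\frac{2p}{n_-+1}\big(2m_--2m_+-n_-+n_+\big)+O(1/L).
\]
The first coordinates of the sites are integers on $\Cc_-$ and lie in $\Z+\frac12$ on $\Cc_+$. As $B_L$ is symmetric under reflection of the first coordinate, $n_-$ is odd and $n_+$ is even. The integer in brackets is thus odd. For large $R$, the left-hand side of \eqref{eq:f2} is at least $cp/L$, which proves \eqref{eq:goal}.

Summing the squares over all triples gives $\|Du\|^2\geq cR^d/L^2$.
\end{proof}

\begin{remark}\label{rem:neutral}
A variant of this model shows that \eqref{eq:CLO} is sharp for neutral clusters when $d=3$ and $T>0$ is fixed. Keep $h_{\rm ons}$ unchanged near the bulk value $\#\mathcal R$ of its argument, but set it equal to $1$ at the smaller nonnegative integers. By \eqref{eq:coupling}, \eqref{eq:lip} and \eqref{eq:Vnl},
\[
\G(u)\geq\sum_\ell V_\ell-C_T\|V\|_\F^2\geq(c\,\mathsf k-C_T)\|Du\|^2
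\]
for small $u$. So $\bar u=0$ is strongly stable when $\mathsf k$ is large.

Now $H_R(0)$ is $\bigoplus\mathsf h$ plus the indicator function of at least $cL^{d-1}$ surface sites. The spectrum of $\mathsf h$ is symmetric, and $f_T'\leq-c_T$ on $J$. Hence \eqref{eq:coupling} gives $N_R^0\leq N_R-c_TL^{d-1}$. For $\Ne=N_R$, $c_{\rm b}\log R\leq\Rb\leq R$ and $R$ large, Corollary~\ref{cor:pos} yields $|\bar\mu_R-\muh|\geq c_T/R$.
\end{remark}

\end{document}
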